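\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\newenvironment{proof}{\noindent\textbf{Proof.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathbb D}
\newcommand{\W}{\mathbf W}
\newcommand{\X}{\mathbf X}
\newcommand{\Y}{\mathbf Y}
\newcommand{\E}{\mathbf E}
\newcommand{\db}{\bar\partial}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\wind}{wind}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{P\'olya's inequalities on the helicoid, the catenoid\\ and other surfaces of variable curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
P\'olya's conjecture places the Weyl term $4\pi k/\mathrm{Area}$ below the $k$-th Dirichlet eigenvalue of a plane domain and above its $k$-th nonzero Neumann eigenvalue. It was recently proved for simply connected domains, by a method built on the translation invariance of the plane. Cheng and Yang conjectured that the Dirichlet inequality also holds on minimal surfaces. We prove both inequalities, for every $k$, on all simply connected Lipschitz domains of the helicoid, the catenoid and the Enneper surfaces. We also prove them for two infinite-dimensional families of inhomogeneous membranes. No symmetry of the domain is assumed. All these results follow from one criterion: the inequalities hold whenever a kernel formed from the Riemann function of the equation is positive semidefinite.
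\end{abstract}

\section*{Introduction}

According to Weyl's law, the high frequencies of a vibrating membrane depend, to leading order, only on its mass $M$. Both the eigenvalues $\lambda_1\le\lambda_2\le\dots$ of the fixed membrane and the eigenvalues $0=\mu_0<\mu_1\le\dots$ of the free one are asymptotic to $4\pi k/M$. P\'olya's conjecture \cite{Polya} states that for a homogeneous plane membrane
\begin{equation}\label{E:polya}
\mu_k\le\frac{4\pi k}{M}\le\lambda_k,\qquad k=1,2,3,\dots
\end{equation}

The homogeneous problem has a long history. The conjecture was verified for tiling domains in \cite{Polya,Kellner} and for the disk in \cite{FLPS}. Sharp bounds on sums of eigenvalues were obtained in \cite{Berezin,LiYau,Kroger}. Very recently, Tang and Wang \cite{TW1,TW2} proved (\ref{E:polya}), with strict inequalities, for simply connected plane domains. They transport the derivatives of a solution of the Helmholtz equation around the boundary, and compute the total phase of the resulting unitary operator.

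Much less is known for a membrane of variable density or, equivalently, for a curved surface of area $M$. Some hypothesis is needed here, since $\lambda_1$ of a spherical cap tends to zero as the cap exhausts the sphere. On simply connected surfaces of nonpositive curvature, the case $k=1$ of (\ref{E:polya}) follows from the isoperimetric inequalities of Nehari and Bandle \cite{Nehari,Bandle}. Cheng and Yang \cite{ChengYang} conjectured that $\lambda_k\ge4\pi k/M$ for domains on complete minimal surfaces in Euclidean space, and proved this bound with the additional factor $1/\sqrt6$. The argument of \cite{TW1,TW2} does not apply directly, because derivatives of a solution are no longer solutions. We are not aware of any surface of nonconstant curvature on which (\ref{E:polya}) was known for all simply connected domains.

In this paper we prove (\ref{E:polya}) for every simply connected Lipschitz domain when the density $\rho$, as a function of $z=x+iy$, has one of the forms
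\[
\sum_{j\ge0}v_j|z|^{2j}\quad(v_j\ge0),\qquad
\int_{[0,\infty)}e^{-sx}\,d\nu(s)\quad(\nu\ge0),\qquad
\cosh^2x .
\]
This settles the conjecture of Cheng and Yang, together with its Neumann counterpart, for such domains on the helicoid, the catenoid and the Enneper surfaces. We do not settle it for arbitrary minimal surfaces or for multiply connected domains.

The proof has two parts. We first establish the inequalities for the energy densities of the harmonic maps into spheres described by Calabi \cite{Calabi}. Two ideas in this part are taken from \cite{TW1,TW2}: a connection with curvature of rank one produces the Weyl constant, and the Neumann problem requires halving the weight of one component. Our bundles have finite rank, so the count reduces to the index of a Toeplitz operator. We then show that a given analytic density is a limit of Calabi's densities if its Riemann function has a positivity property. For the helicoid, this property comes from the ordering of the characteristic values of Mathieu's equation.

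Section \ref{S:form} restates the problem in terms of counting functions. Section \ref{S:general} contains the counting argument and the positivity criterion. In Section \ref{S:cases} the criterion is applied to radial densities, to layered densities and to minimal surfaces. The fact about Mathieu's equation needed there is proved in the Appendix.

\section{Formulation of the problem}\label{S:form}

Throughout, $\Omega\subset\C$ is a bounded Jordan domain with Lipschitz boundary. The density $\rho\ge0$ is continuous near $\bar\Omega$ and has at most isolated zeros. The numbers $\lambda_k$ and $\mu_k$ are the eigenvalues of
\[
-\Delta u=\lambda\rho u\quad\text{in }\Omega
\]
under the Dirichlet and the Neumann condition, and $M=\int_\Omega\rho$. They are also the eigenvalues and the area of $\Omega$ in the metric $\rho\,|dz|^2$.

For a real potential $V$ put
\[
Q_V(u)=\int_\Omega\big(|\nabla u|^2-V|u|^2\big).
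\]
Let $N_D(V)$ be the largest dimension of a subspace of $C_c^\infty(\Omega)$ on which $Q_V$ is negative definite. Let $N_N(V)$ be the largest dimension of a subspace of $H^1(\Omega)$ on which $Q_V\le0$. We will study the inequalities
\begin{equation}\label{E:count}
N_D(V)\le\frac1{4\pi}\int_\Omega V\le N_N(V).
\end{equation}
If they hold for $V=\lambda\rho$ with every $\lambda>0$, then (\ref{E:polya}) follows from the min-max principle. Indeed, $\lambda>\lambda_k$ gives $k\le N_D(\lambda\rho)\le\lambda M/4\pi$. Similarly, $\lambda>4\pi k/M$ gives $N_N(\lambda\rho)\ge k+1$, that is, $\mu_k\le\lambda$.

We write $\partial=\frac12(\partial_x-i\partial_y)$ and $\db=\frac12(\partial_x+i\partial_y)$, and denote the unit disk by $\D$. For complex vectors, $X\cdot Y=X^TY$ is the bilinear product and $\langle X,Y\rangle=X\cdot\bar Y$ is the Hermitian one. Orthogonality always refers to the latter.

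\section{Counting eigenvalues: general considerations}\label{S:general}

\subsection{Some facts about horizontal curves}

The following construction is due to Calabi \cite{Calabi}; we derive the properties that we need. A \emph{horizontal curve} on a simply connected domain $U\subset\C$ is a holomorphic $(2N+1)\times N$ matrix $\W(z)$, everywhere of rank $N$, such that
\begin{equation}\label{E:hor}
\W^T\W=0,\qquad \W^T\W'=0 .
\end{equation}
Let $W=W(z)$ be its range, and let $P$ be the orthogonal projection onto $W$. By the first equation, $W$ is orthogonal to $\bar W$. Hence there is an orthogonal decomposition
\[
\C^{2N+1}=W\oplus\C\Phi\oplus\bar W
\]
with a real unit vector $\Phi$ that depends real-analytically on $z$. The annihilator of $W$ for the bilinear product is $W\oplus\C\Phi$. Thus every smooth section $w$ of $W$ satisfies
\begin{equation}\label{E:rules}
\db w\in W,\qquad \partial w\in W\oplus\C\Phi ,
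\end{equation}
and the conjugate relations hold for sections of $\bar W$.

Put $\sigma=-\db\Phi$. Then $\sigma\cdot\Phi=0$ and $\sigma\cdot w=\Phi\cdot\db w=0$, so $\sigma\in W$. The component of $\partial w$ along $\Phi$ is
\begin{equation}\label{E:ell}
\ell(w):=\partial w\cdot\Phi=-w\cdot\partial\Phi=\langle w,\sigma\rangle .
\end{equation}
The vector $\partial\db\Phi=-\partial\sigma$ is real and lies in $W\oplus\C\Phi$, so it is a multiple of $\Phi$. By (\ref{E:ell}),
\begin{equation}\label{E:Phi}
\Delta\Phi+V\Phi=0,\qquad V:=4|\sigma|^2 .
\end{equation}
We call $V$ the \emph{potential} of the curve. Since $\db\bar\sigma=|\sigma|^2\Phi$ and $w\cdot\Phi=0$, we also have
\begin{equation}\label{E:ellhol}
\db\,\ell(w)=\ell(\db w).
\end{equation}

Let $H=\W^*\W$. Equation (\ref{E:ell}) says that $(I-P)\W'=\Phi\,\sigma^*\W$. Therefore
\begin{equation}\label{E:logdet}
\Delta\log\det H=4\tr\big(H^{-1}\W'^*(I-P)\W'\big)=4\sigma^*P\sigma=V .
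\end{equation}
In particular, if $F$ is holomorphic, the horizontal curve $\W\circ F$ has the potential $(V\circ F)|F'|^2$.

\subsection{The two counting inequalities}

Until Section \ref{S:limit} we assume that $\Omega=\D$, and that $V$ is the potential of a horizontal curve defined near $\bar\D$.

\subsubsection{A form on the boundary}

For a smooth scalar or vector function $w$ on $\bar\D$, Stokes' theorem gives
\begin{equation}\label{E:stokes}
b(w):=\im\int_0^{2\pi}\langle\partial_\theta w,w\rangle\big|_{z=e^{i\theta}}\,d\theta
=2\int_\D\big(|\partial w|^2-|\db w|^2\big).
\end{equation}
We will make such forms negative by imposing a spectral boundary condition of Atiyah--Patodi--Singer type \cite{APS}.

Let $\Pi$ be the projection of $L^2(S^1;\C^n)$ onto the Hardy space $\mathcal H$ of functions with only nonnegative Fourier modes. Let $S(\theta)$ be a smooth invertible matrix. The Toeplitz operator $\mathcal T_Sf=\Pi(Sf)$ on $\mathcal H$ is Fredholm of index $-\wind\det S$, where $\wind$ denotes the winding number \cite{GK}. The operator $\mathcal T_{S^{-1}}\mathcal T_S-I$ is smoothing, so $f$ is smooth whenever $\mathcal T_Sf$ is.

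\begin{lemma}\label{L:index}
Let $T(\theta)$ and $A(\theta)$ be smooth periodic matrices, with $T$ invertible and $A$ Hermitian. Put
\[
B(f)=\int_0^{2\pi}\langle(-i\partial_\theta+A)Tf,Tf\rangle\,d\theta,\qquad
\delta=\wind\det T+\frac1{2\pi}\int_0^{2\pi}\tr A\,d\theta .
\]
There is a smooth invertible periodic matrix $S$ such that $\operatorname{ind}\mathcal T_S\ge-\delta$, and $B(f)<0$ for every smooth $f\ne0$ with $\Pi(Sf)=0$.
\end{lemma}

\begin{proof}
Let $\Gamma$ be the unitary solution of $-i\Gamma'+A\Gamma=0$ with $\Gamma(0)=I$. Write $\Gamma(2\pi)=e^{-2\pi ia}$, where $a$ is Hermitian with spectrum in $[0,1)$. The unitary matrix $L(\theta)=\Gamma(\theta)e^{i\theta a}$ is periodic, and
\[
L^{-1}(-i\partial_\theta+A)L=-i\partial_\theta+a .
\]
The last operator is negative definite on the negative Fourier modes. Hence $S=L^{-1}T$ has the second property. Also $\wind\det L=\tr a-\frac1{2\pi}\int\tr A$, so $\operatorname{ind}\mathcal T_S=\tr a-\delta\ge-\delta$.
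\end{proof}

The lemma applies to the form $f\mapsto b(\Y f)$, where $\Y(\theta)$ is a smooth rectangular matrix with independent columns. Indeed, write $\Y=\E T$ with $\E^*\E=I$, and take $A=-i\E^*\partial_\theta\E$. The corresponding value of $\delta$ is
\[
\delta(\Y)=\frac1{2\pi}\int_0^{2\pi}\im\tr\big(\Y^+\partial_\theta\Y\big)\,d\theta,
\qquad \Y^+=(\Y^*\Y)^{-1}\Y^* .
\]
For the holomorphic matrix $\W$ we have $\partial_\theta\W=i\partial_r\W$ on the unit circle, so the integrand equals $\frac12\partial_r\log\det H$. By (\ref{E:logdet}),
\begin{equation}\label{E:flux}
\delta(\W)=\frac1{4\pi}\int_\D V .
\end{equation}

\subsubsection{The Dirichlet problem}

Take $S$ from Lemma \ref{L:index} for the form $b(\W f)$. If $f\in\mathcal H$ is smooth, then $\W f$ extends holomorphically to $\D$, and $b(\W f)\ge0$ by (\ref{E:stokes}). Hence $\mathcal T_S$ is injective, and its range has codimension at most $\delta(\W)$.

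Suppose that $Q_V$ is negative definite on a subspace of $C_c^\infty(\D)$ of dimension greater than $\delta(\W)$. Write $\sigma=\W s$. For $u$ in this subspace let $f_u$ be the Cauchy transform of $us$, so that $f_u$ is smooth, linear in $u$, and $\db f_u=us$. By a dimension count, $\Pi(Sf_u)$ lies in the range of $\mathcal T_S$ for some $u\ne0$. Thus $\Pi\big(S(f_u+f)\big)=0$ for some $f$ that is holomorphic in $\D$ and smooth on $\bar\D$. The section $w=\W(f_u+f)$ satisfies
\[
\db w=u\sigma,\qquad b(w)\le0 .
\]
From (\ref{E:ell}) and (\ref{E:stokes}) we obtain, in the norm of $L^2(\D)$,
\[
\|\ell(w)\|\le\|\partial w\|\le\|\db w\|=\|u\sigma\| .
\]
On the other hand, $\db\,\ell(w)=|\sigma|^2u$ by (\ref{E:ellhol}). Multiplying by $\bar u$ and integrating by parts gives
\[
\|u\sigma\|^2=-\int_\D\ell(w)\,\overline{\partial u}\le\|u\sigma\|\,\|\partial u\| .
\]
Since $u$ has compact support, $\|\nabla u\|^2=4\|\partial u\|^2$. It follows that $Q_V(u)=4\|\partial u\|^2-4\|u\sigma\|^2\ge0$, a contradiction. Together with (\ref{E:flux}), this proves the first inequality in (\ref{E:count}).

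\subsubsection{The Neumann problem}

Solve $\db c=s$ near $\bar\D$ and put $\xi=\Phi+\W c$. Then $\db\xi=0$, so $\X=(\xi,\W)$ is a holomorphic frame of $W\oplus\C\Phi$. The component of $\xi$ orthogonal to $W$ has length one. Hence $\det\X^*\X=\det H$ and $\delta(\X)=\delta(\W)$.

The matrix $\Y=(\X^+)^T$ is the dual frame of $\C\Phi\oplus\bar W$. It satisfies $\X^T\Y=I$ and $\Y^+=\X^T$. Differentiation of the first identity shows that
\[
\delta(\Y)=-\delta(\X)=-\frac1{4\pi}\int_\D V .
\]

Let $f$ be holomorphic in $\D$ and smooth on $\bar\D$, with values in $\C^{N+1}$. Decompose
\[
\Psi=\Y f=u\Phi+\eta,\qquad \eta\in\bar W .
\]
Since $\X^T\db\Psi=\db f=0$, the vector $\db\Psi$ lies in $W$. By the conjugate of (\ref{E:rules}), $\db\eta$ has no component in $W$, and therefore $\db\Psi=-u\sigma$. Further, $\partial\Phi$ and $\partial\eta$ lie in $\bar W$, so $|\partial\Psi|\ge|\partial u|$. Now (\ref{E:stokes}) gives
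\begin{equation}\label{E:neu}
b(\Psi)-\tfrac12b(u)\ge\int_\D\big(|\partial u|^2+|\db u|^2-2|\sigma|^2|u|^2\big)=\tfrac12Q_V(u).
\end{equation}

The left side of (\ref{E:neu}) is again a form covered by Lemma \ref{L:index}, with $\delta=\delta(\Y)$. To see this, factor $\Y=\E T$ so that the first column of $\E$ is $\Phi$. Then $u$ is the first entry of $Tf$, and $A_{11}=-i\Phi\cdot\partial_\theta\Phi=0$. Subtracting $\frac12b(u)$ replaces $T$ and $A$ by $DT$ and $D^{-1}AD^{-1}$, where $D=\operatorname{diag}(2^{-1/2},1,\dots,1)$. Neither the winding number nor the trace changes.

For the corresponding $S$, the kernel of $\mathcal T_S$ has dimension at least $\frac1{4\pi}\int_\D V$. By (\ref{E:neu}), each nonzero $f$ in this kernel produces a function $u$ with $Q_V(u)<0$. In particular, the linear map $f\mapsto u$ is injective on the kernel. This proves the second inequality in (\ref{E:count}).

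\subsubsection{Passage to the limit}\label{S:limit}

Denote by $\mathcal P(U)$ the set of locally uniform limits of potentials of horizontal curves on $U$, with $N$ allowed to vary. Let $V\in\mathcal P(U)$ be the limit of such potentials $V_j$. Suppose that $\bar\Omega\subset U$, and let $\varphi:\D\to\Omega$ be a conformal map.

Composition with $\varphi$ preserves the Dirichlet integral and maps $H^1(\Omega)$ onto $H^1(\D)$. It therefore reduces (\ref{E:count}) to the same statement on $\D$ for $\hat V=(V\circ\varphi)|\varphi'|^2$. A Lipschitz Jordan domain is a quasidisk, so $\varphi'\in L^{2p}(\D)$ for some $p>1$, by the higher integrability of quasiconformal maps \cite{AIM}. Take $r_j\uparrow1$. The functions
\[
\hat V_j(z)=V_j(\varphi(r_jz))\,r_j^2|\varphi'(r_jz)|^2
\]
are potentials of horizontal curves near $\bar\D$, and they converge to $\hat V$ in $L^p(\D)$. By the Sobolev embedding,
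\[
|Q_{\hat V_j}(u)-Q_{\hat V}(u)|\le\varepsilon_j\|u\|_{H^1}^2,\qquad\varepsilon_j\to0 .
\]
Hence $N_D(\hat V_j)\ge N_D(\hat V)$ for large $j$. The form $Q_{\hat V}$ is a compact perturbation of $\|u\|_{H^1}^2$, so it is coercive on a subspace of codimension $N_N(\hat V)$. Hence also $N_N(\hat V_j)\le N_N(\hat V)$ for large $j$. Since $\int\hat V_j\to\int\hat V$, we arrive at the following result.

\begin{theorem}\label{T:count}
If $V\in\mathcal P(U)$, then inequalities (\ref{E:count}) hold for every Lipschitz Jordan domain $\Omega$ with $\bar\Omega\subset U$.
\end{theorem}

\subsection{A criterion in terms of the Riemann function}

It remains to recognize the members of $\mathcal P(U)$. A potential that is real-analytic near $0$ can be written as $V(z,\bar z)$, where $V(z,\zeta)$ is holomorphic near the origin of $\C^2$. Its Riemann function $R(z,\zeta;z_0,\zeta_0)$ (see \cite{Vekua}) is the solution of
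\[
\partial_z\partial_\zeta R+\tfrac14VR=0
\]
that equals $1$ when $z=z_0$ or $\zeta=\zeta_0$. Equivalently, $R$ is the unique solution of the Volterra equation $R=1-\frac14\int_{z_0}^z\int_{\zeta_0}^\zeta VR$. Put
\[
K_V(z,\zeta)=R(z,0;0,\zeta)-1=\sum_{m,n\ge1}K_{mn}z^m\zeta^n .
\]
Iteration of the Volterra equation gives
\begin{equation}\label{E:series}
K_V(z,\zeta)=\sum_{l\ge1}\Big(\frac{z\zeta}4\Big)^l
\int\limits_{1>s_1>\dots>s_l>0}\ \int\limits_{0<t_1<\dots<t_l<1}\ \prod_{i=1}^lV(s_iz,t_i\zeta)\,dt\,ds .
\end{equation}
The region of integration has volume $(l!)^{-2}$. Thus $K_V$ is holomorphic in every bidisk about the origin in which $V$ is holomorphic. If $V=\sum V_{pq}z^p\zeta^q$, then $K_{mn}$ equals $V_{m-1,n-1}/(4mn)$ plus a polynomial in the $V_{pq}$ with $p<m-1$ and $q<n-1$. In particular, $K_V$ determines $V$. We say that $K_V$ is \emph{positive} if every finite matrix $(K_{mn})_{m,n\le l}$ is positive semidefinite.

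Let us compute $K_V$ for a horizontal curve. Choose an orthonormal basis $e_1,\dots,e_N$ of $W(0)$, and write
\[
(a,\tau,c)=\sum a_je_j+\tau\Phi(0)+\sum c_j\bar e_j .
\]
These coordinates are orthonormal, and
\begin{equation}\label{E:coord}
(a,\tau,c)\cdot(a',\tau',c')=a^Tc'+\tau\tau'+c^Ta',\qquad
\overline{(a,\tau,c)}=(\bar c,\bar\tau,\bar a).
\end{equation}
Near $0$, a holomorphic change of frame brings the curve to the form
\[
\W(z)a=\big(a,\ h(z)^Ta,\ -Z(z)a\big),\qquad h(0)=0,\quad Z(0)=0 .
\]
Conditions (\ref{E:hor}) become $Z+Z^T=hh^T$ and $Z'=hh'^T$, and the second of these implies the first. Conversely, every holomorphic $\C^N$-valued function $h$ on a disk about $0$, with $h(0)=0$, defines a horizontal curve on the whole disk if we set $Z=\int_0^zhh'^T$.

The vector $\xi=(0,1,-h)$ annihilates $W$ and satisfies $\xi\cdot\xi=1$ and $\xi(0)=\Phi(0)$. Hence $\xi\in\Phi+W$. Since $\W'=\xi h'^T$, we get $\ell(\W a)=h'^Ta$, and so $|\sigma|^2=h'^TH^{-1}\bar h'$. With the notation $\tilde f(\zeta)=\overline{f(\bar\zeta)}$, this reads
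\begin{equation}\label{E:explicit}
V(z,\zeta)=4h'(z)^T\big[I+\tilde h(\zeta)h(z)^T+\tilde Z(\zeta)^TZ(z)\big]^{-1}\tilde h'(\zeta).
\end{equation}

Extend $\Phi$ to a holomorphic function $\Phi(z,\zeta)$ near the origin. The relations
\[
\Phi(z,\zeta)\in\xi(z)+W(z),\qquad \Phi(z,\zeta)\in\tilde\xi(\zeta)+\tilde W(\zeta)
\]
hold for $\zeta=\bar z$, and therefore identically. They imply that $\Phi(z,\zeta)\cdot\Phi(z_0,\zeta_0)=1$ when $z=z_0$ or $\zeta=\zeta_0$. By (\ref{E:Phi}), this product is the Riemann function. For $\zeta=0$ the second relation says that the first block of $\Phi(z,0)$ vanishes, and the first relation then gives $\Phi(z,0)=\xi(z)$. Likewise $\Phi(0,\zeta)=\tilde\xi(\zeta)=(-\tilde h(\zeta),1,0)$. Using (\ref{E:coord}), we obtain

\begin{proposition}\label{P:kernel}
The potential of a horizontal curve satisfies $K_V(z,\zeta)=h(z)^T\tilde h(\zeta)$. In particular, $K_V$ is positive.
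\end{proposition}

The converse holds up to approximation.

\begin{theorem}\label{T:test}
Let $U=\{|z|<R_0\}$, $0<R_0\le\infty$. Suppose that $V(z,\zeta)$ is holomorphic in $U\times U$ and that $K_V$ is positive. Then $V(z,\bar z)$ belongs to $\mathcal P(U)$, and so satisfies (\ref{E:count}) whenever $\bar\Omega\subset U$.
\end{theorem}

\begin{proof}
Write $K_{mn}=\langle a_m,a_n\rangle$, where $a_m\in\ell^2$ is supported on the first $m$ coordinates. Cauchy's estimates give $|a_m|^2=K_{mm}\le C_rr^{-2m}$ for each $r<R_0$. Thus $h(z)=\sum a_mz^m$ is a holomorphic function $U\to\ell^2$. Its partial sums $h_N$ take values in $\C^N$ and define horizontal curves on $U$, with potentials $V_N$.

Formula (\ref{E:explicit}) also makes sense for $h$ itself; denote the result by $V_\infty$. The operators in square brackets converge in norm as $N\to\infty$, locally uniformly on $U\times U$. For $\zeta=\bar z$ they are bounded below by $I$. Hence $V_\infty(z,\bar z)$ is real-analytic on $U$ and is the locally uniform limit of $V_N(z,\bar z)$.

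In a small bidisk about the origin all these operators are within $\frac12$ of $I$. There $V_N(z,\zeta)\to V_\infty(z,\zeta)$ uniformly. By (\ref{E:series}) and Proposition \ref{P:kernel},
\[
K_{V_\infty}=\lim K_{V_N}=h(z)^T\tilde h(\zeta)=K_V .
\]
So $V_\infty=V$ near $0$, and on all of $U$ by analyticity.
\end{proof}

\section{Particular cases}\label{S:cases}

To obtain (\ref{E:polya}) we need $\lambda\rho\in\mathcal P(U)$ for all $\lambda>0$. We now verify this for three families of densities. The densities have a symmetry, but the domain $\Omega$ is arbitrary.

\subsection{Radial densities}

Let $V=\sum v_j|z|^{2j}$ with $v_j\ge0$. Each integrand in (\ref{E:series}) is then a power series in the single variable $z\zeta$ with nonnegative coefficients. So the matrix $(K_{mn})$ is diagonal with nonnegative entries. Theorem \ref{T:test} now yields

\begin{theorem}\label{T:radial}
Let $\rho=\sum_{j\ge0}v_j|z|^{2j}\not\equiv0$, where $v_j\ge0$ and the series converges in a disk $U$ about $0$. Then $\lambda\rho\in\mathcal P(U)$ for all $\lambda>0$, and (\ref{E:polya}) holds for every Lipschitz Jordan domain with $\bar\Omega\subset U$.
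\end{theorem}

For $\rho=1$ this recovers the non-strict form of the results of \cite{TW1,TW2}. Examples of nonconstant curvature are $1+|z|^2$ and $e^{|z|^2}$.

\subsection{Layered densities}

\subsubsection{Completely monotone profiles}

The map $F(z)=e^{-\varepsilon z}$ pulls the radial potential $\varepsilon^{-2}\sum_{j=1}^nv_j|z|^{2j-2}$ back to $\sum_{j=1}^nv_je^{-2j\varepsilon x}$. For $v_j\ge0$ the latter therefore belongs to $\mathcal P(\C)$. Now let $\nu\ne0$ be a positive measure such that
\begin{equation}\label{E:cm}
\rho(x)=\int_{[0,\infty)}e^{-sx}\,d\nu(s)<\infty,\qquad x>0 .
\end{equation}
Truncate $\nu$ and round $s$ up to a positive multiple of $2\varepsilon$. This represents $\lambda\rho$ as a locally uniform limit of such sums in the half-plane $x>0$. The class $\mathcal P$ is closed under these limits, and Theorem \ref{T:count} gives

\begin{theorem}\label{T:cm}
For a density of the form (\ref{E:cm}), inequalities (\ref{E:polya}) hold for every Lipschitz Jordan domain with $\bar\Omega\subset\{x>0\}$.
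\end{theorem}

All powers $\rho=x^{-\alpha}$ with $\alpha>0$ are of this form.

\subsubsection{A moment condition}

The density $\cosh^2x$ contains exponents of both signs and needs a different argument. For a function $V(x)$ consider the Riccati equation
\begin{equation}\label{E:riccati}
\partial_xG=2tG-G^2-V .
\end{equation}
It has a unique formal solution $G=\sum_{n\ge0}c_n(x)t^{-n-1}$, given by
\[
c_0=\frac V2,\qquad c_{n+1}=\frac12\Big(c_n'+\sum_{i+j=n-1}c_ic_j\Big).
\]
Thus $c_n$ equals $2^{-n-1}V^{(n)}$ plus a polynomial in lower derivatives of $V$. The numbers $c_0(0),\dots,c_n(0)$ therefore determine the Taylor polynomial of $V$ of degree $n$. The next condition is modeled on Marchenko's description of limits of reflectionless potentials \cite{Marchenko}.

\begin{proposition}\label{P:moments}
Let $V(x)$ be an entire function, real on $\R$. Suppose that the numbers $c_n(0)$ are the moments of a positive measure on $\R$. Then the potential $V(\operatorname{Re}z)$ belongs to $\mathcal P(\C)$.
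\end{proposition}

\begin{proof}
Fix $n$. By Gaussian quadrature there are a real diagonal $N\times N$ matrix $J_0$ and a vector $s_0\in\R^N$ such that
\begin{equation}\label{E:quad}
c_j(0)=2s_0^TJ_0^js_0,\qquad 0\le j\le n .
\end{equation}
In the coordinates (\ref{E:coord}), define
\[
\mathbf J(a,\tau,c)=\big(J_0a+\tau s_0,\ s_0^Ta-s_0^Tc,\ -\tau s_0-J_0c\big).
\]
This operator is Hermitian, and $\mathbf JX\cdot X=0$ for every $X$. So $e^{-z\mathbf J}$ preserves the bilinear product. Also $\mathbf J(a,0,0)\cdot(a',0,0)=0$. Hence $\W(z)a=e^{-z\mathbf J}(a,0,0)$ is a horizontal curve. The matrix $\W^*\W$ does not depend on $y$, so by (\ref{E:logdet}) its potential is a function $V_n(x)$. From (\ref{E:ell}) we find $\sigma=-P\mathbf J\Phi$.

Along the real axis, let the isometries $T(x):\C^N\to W(x)$ be the parallel transport of $\W(0)$, so that $PT'=0$. Put
\[
J=T^*\mathbf JT,\qquad s=T^*\mathbf J\Phi .
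\]
Then $\sigma=-Ts$, and (\ref{E:rules}) and (\ref{E:ell}) give $T'=-\Phi s^*$. Further, $\partial_x\Phi=-\sigma-\bar\sigma$ and $\langle\mathbf J\Phi,\Phi\rangle=0$. Finally, $T^*\mathbf J\bar\sigma=0$, because $\mathbf JW\subset W\oplus\C\Phi$. It follows that
\[
J'=-2ss^*,\qquad s'=Js,\qquad V_n=4|s|^2,
\]
with $J(0)=J_0$ and $s(0)=s_0$. For large $t$, the function $G=2s^*(t-J)^{-1}s$ therefore satisfies
\[
\partial_xG=4s^*J(t-J)^{-1}s-G^2=2tG-G^2-V_n .
\]
Expand it in powers of $1/t$ and use (\ref{E:quad}). We conclude that $V_n$ and $V$ have the same Taylor polynomial of degree $n$ at $0$.

The holomorphic extension of our potential is the entire function $V((z+\zeta)/2)$. Each finite block of the coefficient matrix of $K_V$ coincides with that of $K_{V_n}$ when $n$ is large. By Proposition \ref{P:kernel}, $K_V$ is positive, and Theorem \ref{T:test} applies.
\end{proof}

The Appendix verifies the moment condition for $V=\alpha+\beta\cosh2x$ with $\alpha\ge\beta>0$. This family is invariant under multiplication by $\lambda>0$, which leads to

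\begin{theorem}\label{T:cosh}
Let $\rho=\alpha+\beta\cosh2x$ with $\alpha\ge\beta>0$. Then (\ref{E:polya}) holds for every Lipschitz Jordan domain $\Omega\subset\C$.
\end{theorem}

\subsection{Minimal surfaces}

The helicoid and the catenoid are parametrized by
\[
(\sinh x\cos y,\ \sinh x\sin y,\ y)\quad\text{and}\quad(\cosh x\cos y,\ \cosh x\sin y,\ x).
\]
In both cases the metric is $\cosh^2x\,|dz|^2$, and $\cosh^2x=\frac12+\frac12\cosh2x$. The second parametrization is a covering, and a closed topological disk on the catenoid lifts isometrically to $\C$. The Enneper surface of order $n\ge1$ has, up to a constant factor, the metric $(1+|z|^{2n})^2|dz|^2$ on $\C$. Theorems \ref{T:radial} and \ref{T:cosh} thus give our main geometric result.

\begin{theorem}\label{T:minimal}
Let $\Omega$ be a domain on the helicoid, the catenoid or an Enneper surface of any order. Suppose that its closure is a closed topological disk with Lipschitz boundary. Then
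\[
\mu_k(\Omega)\le\frac{4\pi k}{\operatorname{Area}(\Omega)}\le\lambda_k(\Omega),\qquad k=1,2,3,\dots
\]
\end{theorem}

Apart from the plane, the helicoid is the only complete embedded simply connected minimal surface in $\R^3$ \cite{MR,CM}. The catenoid and Enneper's surface are the only complete orientable ones of total curvature $-4\pi$ \cite{Osserman}. Theorem \ref{T:minimal} therefore covers both of these classes.

\begin{remark}
The Dirichlet inequalities in Theorems \ref{T:radial}--\ref{T:minimal} need no regularity of the boundary. Any relatively compact simply connected domain is exhausted by smooth Jordan domains, whose masses and Dirichlet eigenvalues converge to its own.
\end{remark}

\begin{remark}
Theorem \ref{T:test} does not reach all minimal surfaces. Locally, their densities have the form $\rho=\sum|F_j'|^2$ with holomorphic $F_j$ and $F_j(0)=0$. Put $S_{ij}=\frac12F_iF_j$ and $A_{ij}=\frac12\int_0^z(F_i\,dF_j-F_j\,dF_i)$. By (\ref{E:series}),
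\[
K_{\lambda\rho}=\frac\lambda4\sum_jF_j\tilde F_j+\frac{\lambda^2}{16}\sum_{i,j}\big(S_{ij}\tilde S_{ij}-A_{ij}\tilde A_{ij}\big)+O(\lambda^3).
\]
If some $A_{ij}$ is not a linear combination of the functions $F_l$ and $S_{lm}$, this kernel is not positive for small $\lambda$. We do not know whether (\ref{E:polya}) holds for all simply connected domains in that case.
\end{remark}

\section*{Appendix}

Let $V(x)=\alpha+\beta\cosh2x$ with $\alpha\ge\beta>0$. We show that the numbers $c_n(0)$ defined by (\ref{E:riccati}) form a moment sequence. The substitution $x=-i\theta$ leads to Mathieu's equation
\begin{equation}\label{E:mathieu}
-\phi''+p(\theta)\phi=E\phi,\qquad p(\theta)=V(-i\theta)=\alpha+\beta\cos2\theta\ge0 .
\end{equation}
Denote its Neumann eigenvalues on $[0,\pi]$ by $a_0^2<a_1^2<\dots$ and its Dirichlet eigenvalues by $b_1^2<b_2^2<\dots$, with $a_n,b_n>0$. Up to the shift $\alpha$, they are the characteristic values of the even and the odd Mathieu functions with parameter $\beta/2>0$. Their ordering is classical \cite[\S28.2(v)]{DLMF}:
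\begin{equation}\label{E:order}
0<a_0<b_1<a_1<b_2<a_2<\dots
\end{equation}

For $E\notin[0,\infty)$, let $\phi$ be the solution of (\ref{E:mathieu}) that decays at $+\infty$. The Weyl function $m(E)=\phi'(0)/\phi(0)$ is holomorphic there, and it is negative for $E<0$.

\begin{lemma}\label{L:herglotz}
The function $g(t)=-i\,m(t^2)$ maps the upper half-plane into itself.
\end{lemma}

\begin{proof}
Let $\phi_1$ and $\phi_2$ be the solutions of (\ref{E:mathieu}) with Cauchy data $(1,0)$ and $(0,1)$ at $\theta=0$. Since $p$ is even and $\pi$-periodic, $\phi_1(\pi)=\phi_2'(\pi)$. The logarithmic derivative of $\phi=\phi_1+m\phi_2$ is $\pi$-periodic, and hence $m^2=\phi_1'(\pi)/\phi_2(\pi)$. The numerator and the denominator are entire functions of $E$ of order $1/2$, with simple zeros at $a_n^2$ and $b_n^2$ respectively. By Hadamard's theorem,
\[
g(t)^2=C\,(t^2-a_0^2)\prod_{n\ge1}\frac{1-t^2/a_n^2}{1-t^2/b_n^2}.
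\]
Here $C>0$, because $g$ takes values in $i\R_+$ on $i\R_+$.

For $I\subset\R$ let $\omega(I)$ be the angle under which $I$ is seen from $t$. Thus $\arg(t-a)=\omega((-\infty,a))$ for real $a$. By (\ref{E:order}), the intervals $(b_n,a_n)$ are disjoint and lie to the right of $a_0$. Summing the arguments of the factors gives
\[
2\arg g(t)=\omega\Big((-\infty,a_0)\cup\bigcup_n(b_n,a_n)\Big)
+\omega\Big((-\infty,-a_0)\setminus\bigcup_n(-a_n,-b_n)\Big).
\]
The branch is the correct one, since both sides equal $\pi$ on $i\R_+$. Each term on the right lies in $(0,\pi)$, so $0<\arg g<\pi$.
\end{proof}

\begin{proposition}
The numbers $c_n(0)$ are the moments of a positive measure on $\R$.
\end{proposition}

\begin{proof}
For $E=t^2$, the function $G(\theta,t)=t+i\phi'(\theta)/\phi(\theta)$ satisfies
\[
i\partial_\theta G=2tG-G^2-p ,
\]
which is (\ref{E:riccati}) at $x=-i\theta$. For a smooth potential the Weyl function has a complete asymptotic expansion as $t\to i\infty$, with leading term $it$ and coefficients given by the formal solution of the Riccati equation \cite{DL}. Therefore
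\begin{equation}\label{E:asym}
t-g(t)=G(0,t)\sim\sum_{n\ge0}c_n(0)\,t^{-n-1},\qquad t\to i\infty .
\end{equation}
In particular, $g(t)/t\to1$ along the imaginary axis. By Lemma \ref{L:herglotz} and the Herglotz representation, $\im g(t)\ge\im t$. So $t-g(t)$ is holomorphic in the upper half-plane, has nonpositive imaginary part, and has the expansion (\ref{E:asym}) with real coefficients. By the Hamburger--Nevanlinna theorem \cite[Theorem 3.2.1]{Akhiezer}, such a function equals $\int(t-s)^{-1}d\nu(s)$ for a positive measure $\nu$ with $\int s^n\,d\nu=c_n(0)$ for all $n$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Akhiezer} N. I. Akhiezer, \emph{The Classical Moment Problem}, Oliver and Boyd, 1965.

\bibitem{AIM} K. Astala, T. Iwaniec and G. Martin, \emph{Elliptic Partial Differential Equations and Quasiconformal Mappings in the Plane}, Princeton University Press, 2009.

\bibitem{APS} M. F. Atiyah, V. K. Patodi and I. M. Singer, Spectral asymmetry and Riemannian geometry I, \emph{Math. Proc. Cambridge Philos. Soc.} 77 (1975), 43--69.

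\bibitem{Bandle} C. Bandle, \emph{Isoperimetric Inequalities and Applications}, Pitman, 1980.

\bibitem{Berezin} F. A. Berezin, Covariant and contravariant symbols of operators, \emph{Math. USSR Izv.} 6 (1972), 1117--1151.

\bibitem{Calabi} E. Calabi, Minimal immersions of surfaces in Euclidean spheres, \emph{J. Differential Geom.} 1 (1967), 111--125.

\bibitem{ChengYang} Q.-M. Cheng and H. Yang, Estimates for eigenvalues on Riemannian manifolds, \emph{J. Differential Equations} 247 (2009), 2270--2281.

\bibitem{CM} T. H. Colding and W. P. Minicozzi II, The Calabi--Yau conjectures for embedded surfaces, \emph{Ann. of Math.} 167 (2008), 211--243.

\bibitem{DL} A. A. Danielyan and B. M. Levitan, On the asymptotic behavior of the Weyl--Titchmarsh $m$-function, \emph{Math. USSR Izv.} 36 (1991), 487--496.

\bibitem{FLPS} N. Filonov, M. Levitin, I. Polterovich and D. A. Sher, P\'olya's conjecture for Euclidean balls, \emph{Invent. Math.} 234 (2023), 129--169.

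\bibitem{GK} I. C. Gohberg and M. G. Krein, Systems of integral equations on a half line with kernels depending on the difference of arguments, \emph{Amer. Math. Soc. Transl.} (2) 14 (1960), 217--287.

\bibitem{Kellner} R. Kellner, On a theorem of P\'olya, \emph{Amer. Math. Monthly} 73 (1966), 856--858.

\bibitem{Kroger} P. Kr\"oger, Upper bounds for the Neumann eigenvalues on a bounded domain in Euclidean space, \emph{J. Funct. Anal.} 106 (1992), 353--357.

\bibitem{LiYau} P. Li and S.-T. Yau, On the Schr\"odinger equation and the eigenvalue problem, \emph{Comm. Math. Phys.} 88 (1983), 309--318.

\bibitem{Marchenko} V. A. Marchenko, The Cauchy problem for the KdV equation with non-decreasing initial data, in \emph{What Is Integrability?}, Springer, 1991, 273--318.

\bibitem{MR} W. H. Meeks III and H. Rosenberg, The uniqueness of the helicoid, \emph{Ann. of Math.} 161 (2005), 727--758.

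\bibitem{Nehari} Z. Nehari, On the principal frequency of a membrane, \emph{Pacific J. Math.} 8 (1958), 285--293.

\bibitem{DLMF} F. W. J. Olver et al. (eds.), \emph{NIST Handbook of Mathematical Functions}, Cambridge University Press, 2010.

\bibitem{Osserman} R. Osserman, \emph{A Survey of Minimal Surfaces}, Dover, 1986.

\bibitem{Polya} G. P\'olya, On the eigenvalues of vibrating membranes, \emph{Proc. London Math. Soc.} 11 (1961), 419--433.

\bibitem{TW1} Q. Tang and Z. Wang, Strict Dirichlet P\'olya inequality for simply connected planar domains, arXiv:2610.13139.

\bibitem{TW2} Q. Tang and Z. Wang, Strict Neumann P\'olya inequality for simply connected planar Lipschitz domains, arXiv:2612.14211.

\bibitem{Vekua} I. N. Vekua, \emph{New Methods for Solving Elliptic Equations}, North-Holland, 1967.

\end{thebibliography}

\end{document}
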